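\documentclass[aps,pra,amsfonts,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\begin{document}

\title{Low-temperature specific heat of real crystals:\\
Sharp bounds on the contribution of defect-damped vibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that the damping of lattice vibrations by defects gives
every real crystal a linear-in-$T$ specific heat, dominant below
$T^*\propto\sqrt N$, where $N$ is the defect concentration. We treat the
vibrations and their reservoir as one system, to all orders in the strength and
concentration of the defects, and prove that this term is absent. For defects of
any geometry that leave the lattice a margin of stability, the relative change
of the specific heat is at most proportional to $N$, uniformly in temperature.
The same holds for the exact quantum thermal free energy when the defects are
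anharmonic but single-well. For multiwell defects with a random misfit no margin
is needed: the vibrations about the energy minimum add at most a term
$\propto NT^{12/7}$, so that $T^*\lesssim N^{7/9}$. The exponents $12/7$ and
$7/9$ are optimal.
\end{abstract}

\maketitle

A perfect dielectric crystal has a specific heat $C_0\propto T^3$ at low
temperatures. Glasses show an additional linear term, normally attributed to
tunneling systems \cite{TLS}, and similar anomalies occur in some crystals with
few defects \cite{Ackerman}. Cano and Levanyuk \cite{CL} proposed an explanation
that needs no new excitations. Defects let the ``optical'' vibrations (optical
and short-wavelength acoustical ones) radiate sound even at $T=0$. If each such
mode is treated as an oscillator of frequency $\omega_\alpha$ with a
frequency-independent (Ohmic) damping $\gamma_\alpha$ \cite{Weiss}, one obtains
\begin{align}
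C_\text{op}=\frac{\pi k_B^2T}{3\hbar}\sum_\alpha
\frac{\gamma_\alpha}{\omega_\alpha^2}.
\label{Cop}
\end{align}
With $\gamma_\alpha\propto N$, this would overtake $C_0$ below
$T^*\propto\sqrt N$, estimated at a few kelvin for nominally pure crystals.

In this Letter we determine how large the effect can really be. We show that
\emph{the vibrations damped by defects give no linear-in-$T$ specific heat: the
excess is at most $\propto NT^3$ if the lattice keeps a margin of stability, and
at most $\propto NT^{12/7}$ in a relaxed random crystal with no margin at all}.
The proofs rest on two facts: i) a defect responds only to relative
displacements, which a Bloch wave distributes equally among all cells; and ii)
relaxation under a random misfit limits how soft the defects can be on average.
We state the results and give estimates first. The proofs are in the Appendices.

The proposal of Ref.~\cite{CL} was later extended to arbitrary defects
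\cite{CLM1} and supported by a diagrammatic calculation of the free energy
\cite{CLM2}. A linear term has also been obtained from a phenomenological model
of strongly damped optical phonons \cite{BZ}. The classical theory of imperfect
lattices \cite{Lifshitz}, on the other hand, mostly treats particular defects to
first order in $N$, and the Debye law has been proved for perfect harmonic
lattices \cite{SS}. The soft modes of relaxed disordered solids are understood
through scaling arguments, numerics and mean-field models \cite{soft}, and a
$T^3$ law was found variationally for pinned elastic systems \cite{SGL}. We know
of no earlier counterpart of the bounds \eqref{main1}, \eqref{main2} and
\eqref{main3} below. They are inequalities for three-dimensional lattices, with
all interactions between defects included.

Consider a periodic sample of $\cN$ cells, with equally many along each axis.
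Extensive quantities are understood for $\cN\to\infty$, where the three rigid
translations do not contribute. Let $u$ be the vector of displacements, weighted
with the square roots of the host masses. The host has dynamical matrix
$\Phi_0$, with normalized Bloch waves $e_j$, frequencies $\omega_j$ and density
of states $g_0(\omega)$. We assume it is stable, with nonzero sound velocities
and no other soft modes. Then $g_0\propto\omega^2$ at small $\omega$, and at
most $\cN(\omega/\omega_D)^3$ modes lie below any $\omega$, for a suitable
$\omega_D\equiv k_B\Theta/\hbar$.

To each cell we attach the same set of $n$ ``strains'' $Bu$, that is,
combinations of relative displacements of nearby atoms. Stability allows us to
normalize them so that $B^TB\le\Phi_0$. For a lattice of springs, $B^TB=\Phi_0$.
The defects occupy an \emph{arbitrary} set of $f\cN$ cells: points, lines, flat
or rough walls, or clusters. Thus $f\sim Nd^3$, with $d$ the interatomic
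distance. Let $Pu$ be the $m=nf\cN$ strains of these cells, and $\Pi$ the
projector on their displacements. Fact i) then reads
\begin{align}
P^TP\le\Phi_0,\qquad |Pe_j|^2\le f\omega_j^2,\qquad |\Pi e_j|^2=f.
\label{dilute}
\end{align}
As in Ref.~\cite{CL}, the defects add no degrees of freedom. They change the
force constants to $\Phi=\Phi_0+P^TVP$, where $V$ is a symmetric matrix that may
couple different defects. They also change the mass matrix to $M$, with $M=1$
outside the defective cells.

We can already see why Eq.~\eqref{Cop} fails. For $M=1$, the golden rule gives
the damping at frequency $\omega$ as
$\omega\gamma_\alpha=\pi\sum_j|\langle Pe_j,VPe_\alpha\rangle|^2
\delta(\omega^2-\omega_j^2)$. By Eq.~\eqref{dilute},
$\sum_\alpha Pe_\alpha(Pe_\alpha)^\dagger/\omega_\alpha^2\le1$. Therefore
\begin{align}
\sum_\alpha\frac{\gamma_\alpha(\omega)}{\omega_\alpha^2}
\le\frac{\pi\|V\|^2}{\omega}\sum_j|Pe_j|^2\delta(\omega^2-\omega_j^2)
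\le\frac\pi2\|V\|^2f\,g_0(\omega).
\label{sumrule}
\end{align}
The sum in Eq.~\eqref{Cop} thus vanishes at least as $\omega^2$, for every
geometry. A flat boundary does give Ohmic damping at $\mathbf k=0$, and
Ref.~\cite{CL} assigns this value to the whole branch. But only modes with
in-plane wavevector below $\omega/c$ can radiate sound of velocity $c$, and they
form a fraction $\sim(\omega/\omega_D)^2$ of the branch. The other proposed
mechanism is the motion of charged defects or dilatation centers
\cite{CL,CLM1,CLM2}. Its contribution to Eq.~\eqref{Cop} is canceled by a second
term of the same order (Appendix~\ref{appD}).

To go beyond perturbation theory, we measure the strength of the defects by a
number $\ell$ such that
\begin{gather}
V\le\ell,\qquad (1+\ell)^{-1}\le M\le1+\ell,\label{H1}\\
u\cdot\Phi_0u+(Pu+x)\cdot V(Pu+x)\ge-\ell|x|^2
\quad\text{for all }u,x.\label{H2}
\end{gather}
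Condition \eqref{H2} expresses a margin of stability. If $\|V\|\le v$ and
$\Phi\ge\kappa\Phi_0$ for some $\kappa>0$, it holds with $\ell=v+v^2/\kappa$.
If $-\frac12\le V\le1$, so that springs may be anywhere from halved to doubled,
both conditions on $V$ hold with $\ell=1$. Let $\nu=2\pi k_BT/\hbar$ and
$a=\pi^2/3$. Our first result (Appendix~\ref{appA}) is that \emph{under
conditions \eqref{H1} and \eqref{H2}, for any arrangement and concentration of
defects and at every temperature,}
\begin{align}
|C-C_0|\le\Big(a\Lambda+\frac{a^2\Lambda^2}{2}\Big)f\,
k_B\sum_j\frac{\nu^4}{(\omega_j^2+\nu^2)^2}\le Af\,C_0 .
\label{main1}
\end{align}
Here $\Lambda=\ell(2+\ell)$, or $\Lambda=\ell$ if $M=1$, and $A$ depends only
on $\ell$ and the host. As $T\to0$, the factor $k_B\sum_j(\cdots)$ approaches
$\frac{15}2C_0$.

The order $fT^3$ is attained, for example by a block of heavier isotopes. Under
the same conditions, Rayleigh's classical comparison theorem gives
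$C(T)\le C_0[(1+\ell)T]$ \cite{note}. That excludes a linear asymptote, but it
would still let very few defects change $C$ by a factor of order one near
$T^*$. Equation \eqref{main1} shows that at small $f$ there is no crossover at
any temperature.

The conclusion does not depend on the harmonic approximation. Let the potential
energy be $\frac12u\cdot\Phi_0u+W(Pu)$, with $W$ twice continuously
differentiable. Suppose that its Hessian obeys $V_-\le W''\le V_+$ everywhere,
where the constant matrices $V_\pm$ and the masses satisfy \eqref{H1} and
\eqref{H2}. Let $E_0<E_1\le\dots$ be the exact quantum levels with the center of
mass removed, and $E_i^\pm$ those of the harmonic crystals with $V=V_\pm$. Our
second result (Appendix~\ref{appB}) is that \emph{every many-body excitation
energy lies between its two harmonic values, and the thermal free energy
$F=-k_BT\ln\sum_ie^{-(E_i-E_0)/k_BT}$ stays close to its host value $F_0$:}
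\begin{align}
E_i^--E_0^-\le E_i-E_0\le E_i^+-E_0^+,\qquad |F-F_0|\le Af\,|F_0|.
\label{main2}
\end{align}
All multiphonon damping processes are included here. A linear specific heat
requires a $T^2$ term in $F$, which is impossible since $F_0\propto T^4$.

There remains the possibility that the defects have no margin of stability. In
a random crystal, some defects or large groups of them can be arbitrarily close
to an instability, and comparison with the host no longer applies. To describe
this we take the potential energy
\begin{align}
U(u;\eta)=\tfrac12u\cdot\Phi_0u+W(Pu-\eta),\qquad
W\ge0,\quad W''\le v,\quad W(0)\le mw .
\label{H3}
\end{align}
The misfits $\eta_1,\dots,\eta_m$ are independent centered Gaussian variables of
any variance $\sigma^2>0$, and the masses obey \eqref{H1}. Apart from the bounds
in \eqref{H3}, $W$ is any twice continuously differentiable function. It may
have many wells and may couple defects at any distance. The lattice relaxes to
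the absolute minimum of $U$. Let $\overline C$ be the specific heat of the
harmonic vibrations about this minimum, averaged over $\eta$. Our third result
(Appendix~\ref{appC}) is that \emph{for $T\le\Theta$, with no assumption on the
stability of the defects,}
\begin{align}
\overline C-C_0\le A'k_Bf\cN\,(T/\Theta)^{12/7},
\label{main3}
\end{align}
\emph{where $A'$ depends only on $v$, $w/\sigma^2$, the mass bounds and the
host}. For $M=1$ the right side can be taken as
$39\,k_Bf\cN(b\nu^2/\omega_D^2)^{6/7}$, with
$b=\sqrt n\,(2v+\sqrt{2vw}/\sigma)$.

The excess can therefore overtake the Debye term only below
\begin{align}
T^*\lesssim f^{7/9}\Theta .
\label{Tstar}
\end{align}
\emph{The exponents in \eqref{main3} and \eqref{Tstar} cannot be improved.} For
each small $\epsilon>0$ we construct a crystal obeying \eqref{H3} whose
$\overline C$ is at least of order $k_Bf\cN(T/\Theta)^{12/(7-3\epsilon)}$ at low
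temperatures. A leading non-Debye contribution of purely vibrational origin is
thus possible, and $T^{12/7}$ is its limit. The example uses long-range
couplings, and we do not suggest that ordinary defects reach this limit.

As an estimate, consider the anomaly of Li$_3$N \cite{Ackerman}, which
Ref.~\cite{CL} tentatively ascribed to interblock boundaries with
$f\sim10^{-4}$. Equation \eqref{Cop} then gives an excess comparable to $C_0$
near 1~K. If the boundaries change the springs by at most a factor of two, the
coefficient in \eqref{main1} at low temperatures is
$\frac{15}2(a+a^2/2)<66$, and the excess is below $0.7\%$ of $C_0$. Such
boundaries cannot produce the anomaly.

The hypotheses show where a linear term can still arise. Tunneling between wells
\cite{TLS} is excluded from \eqref{main2} by convexity and from \eqref{main3} by
the harmonic treatment. Equation \eqref{main3} does not cover metastable minima.
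Nor does it cover $\sigma=0$, where soft modes may be protected by symmetry, as
for freely gliding dislocations \cite{Granato}. Finally, perturbations that
extend over the whole crystal, such as long-range strain fields or misoriented
blocks, must be treated with $f=1$. When they meet the hypotheses, the powers of
$T$ are unchanged but the small prefactor is lost.

In conclusion, \emph{damping by defects does not make the specific heat of a
crystal glass-like}. Stable defects change the Debye term by a relative amount
at most proportional to their concentration, whatever their shape. Marginally
stable defects in a relaxed random crystal can do more, but their vibrations
contribute at most $NT^{12/7}$. A linear term observed in a dielectric crystal
therefore points to something beyond damped vibrations, such as tunneling,
metastability or mobile defects.

\appendix

\section{Defects with a margin of stability}\label{appA}

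A mode of frequency $\omega$ contributes $k_B\psi(y)$ to the specific heat,
where $y=\nu^2/(\omega^2+\nu^2)$ and $\psi=\theta^2$, with
\begin{align}
\theta=\frac{\pi\sqrt z}{\sinh\pi\sqrt z}
=\prod_{p\ge1}\Big(1+\frac z{p^2}\Big)^{-1},\qquad z=\frac1y-1 .
\end{align}
The first factor equals $y$, so $\theta\le y$. With $\zeta=\pi^2/6-1$,
\begin{align}
0\le\frac{d\theta}{dy}
=\frac{(1+z)\sum_{p\ge1}(p^2+z)^{-1}}{\prod_{p\ge2}(1+z/p^2)}
\le\frac{1+\zeta(1+z)}{1+\zeta z}\le\frac a2 .
\end{align}
Also $(\ln\psi)'=\sum_p2/[y+(p^2-1)y^2]$, which gives
$-2(\ln\psi)'/y\le(\ln\psi)''\le0$. Since
$\psi''=4\theta'^2+\psi(\ln\psi)''$ and $2a<a^2$, we have on $[0,1]$
\begin{align}
0\le\psi'(y)\le ay,\qquad|\psi''(y)|\le a^2 .
\label{psi}
\end{align}

Put $R_0=(\Phi_0+\nu^2)^{-1}$, $R=(\Phi+\nu^2M)^{-1}$, $Y_0=\nu^2R_0$,
$\tilde Y=\nu^2R$ and $Y=M^{1/2}\tilde YM^{1/2}$. Then $C=k_B\Tr\psi(Y)$ and
$C_0=k_B\Tr\psi(Y_0)$. Define $Qu=(Pu,\nu\Pi u)$ and
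$\mathcal V=V\oplus(M-1)$, so that $R^{-1}=R_0^{-1}+Q^T\mathcal VQ$. The
resolvent identity gives exactly
\begin{align}
\tilde Y=Y_0-XtX^T,\qquad X=\nu R_0Q^T,\qquad
t=\mathcal V-\mathcal VQRQ^T\mathcal V .
\label{tmatrix}
\end{align}
The matrix $t$ contains all multiple scattering. By completing the square,
\begin{align}
x\cdot tx=\min_u\big[u\cdot(\Phi_0+\nu^2)u+(Qu+x)\cdot\mathcal V(Qu+x)\big].
\label{var}
\end{align}
Write $x=(x_1,x_2)$. The terms with $\Phi_0$ and $V$ are at least
$-\ell|x_1|^2$ by \eqref{H2}. The remaining terms, minimized over $\nu u$, give
$x_2\cdot(1-M^{-1})x_2\ge-\ell|x_2|^2$. As $t\le\mathcal V\le\ell$, we conclude
that $\|t\|\le\ell$.

Next write $X=Y_0^{1/2}Z$ with $Z=R_0^{1/2}Q^T$. By \eqref{dilute},
$\|Z\|\le1$ and $\langle e_j,ZZ^Te_j\rangle\le f$. Hence, for any convex
$\varphi\ge0$ with $\varphi(0)=0$,
\begin{align}
\Tr\varphi(X^TX)\le\Tr Z^T\varphi(Y_0)Z\le f\Tr\varphi(Y_0).
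\label{jensen}
\end{align}
The first step is Jensen's inequality for each unit eigenvector $e$ of
$X^TX=Z^TY_0Z$, with weights $|\langle e_j,Ze\rangle|^2$ whose sum is at most
one. Let $\tau=f\Tr Y_0^2$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm.
Equations \eqref{jensen} and \eqref{dilute} give
\begin{align}
\|X^TX\|_2^2\le\tau,\qquad\Tr X^TY_0X\le\tau,\qquad\|Y_0\Pi\|_2^2=\tau .
\end{align}
Consequently $\|XtX^T\|_2\le\ell\sqrt\tau$ and
$\|\tilde Y\Pi\|_2\le(1+\ell)\sqrt\tau$.

The matrix $D=M^{1/2}-1$ obeys $D=\Pi D\Pi$ and
$\|D\|(1+\|M^{1/2}\|)\le\ell$, and
\begin{align}
Y-Y_0=-XtX^T+D\tilde YM^{1/2}+\tilde YD .
\label{diff}
\end{align}
Thus $\|Y-Y_0\|_2\le[\ell+\ell(1+\ell)]\sqrt\tau=\Lambda\sqrt\tau$. Let
$G=\psi'(Y_0)$. By \eqref{psi}, $0\le G\le aY_0$ and
$\|G\Pi\|_2\le a\sqrt\tau$. In $|\Tr G(Y-Y_0)|$, the first term of \eqref{diff}
contributes at most $\ell\Tr X^TGX\le a\ell\tau$. The other two contribute at
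most $\ell\|G\Pi\|_2\|\tilde Y\Pi\|_2\le a\ell(1+\ell)\tau$, and they vanish if
$M=1$. So $|\Tr G(Y-Y_0)|\le a\Lambda\tau$.

Finally we use the argument of Klein's inequality. If $y_i,\phi_i$ are the
eigenvalues and eigenvectors of $Y$, and $y^0_j$ are the eigenvalues of $Y_0$,
\begin{align}
\Tr[\psi(Y)-\psi(Y_0)-G(Y-Y_0)]
=\sum_{ij}|\langle\phi_i,e_j\rangle|^2
\big[\psi(y_i)-\psi(y_j^0)-\psi'(y_j^0)(y_i-y_j^0)\big].
\end{align}
By \eqref{psi}, the modulus of this sum is at most
$\frac12a^2\|Y-Y_0\|_2^2$. This proves the first inequality in \eqref{main1}.

The ratio $k_B\Tr Y_0^2/C_0$ is continuous in $T$ and tends to $1$ as
$T\to\infty$. As $T\to0$ it tends to
\begin{align}
\int_0^\infty\frac{x^2dx}{(1+x^2)^2}\Big/
\int_0^\infty\frac{\pi^2x^4dx}{\sinh^2\pi x}
=\frac{\pi/4}{\pi/30}=\frac{15}2 .
\end{align}
It is therefore bounded, which proves the second inequality.

\section{Anharmonic single-well defects}\label{appB}

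We combine three known ideas: the log-concavity method of Brascamp and Lieb
\cite{BL}, Caffarelli's contraction theorem \cite{Caffarelli}, and Milman's use
of contractions to compare whole spectra \cite{Milman}. We need the contraction
theorem in the following form, proved by Chewi and Pooladian \cite{CP}. Let
$\rho_1,\rho_2$ be positive $C^2$ probability densities on Euclidean space, with
finite second moments. Suppose that $(-\ln\rho_1)''\le J\le(-\ln\rho_2)''$ for a
constant positive definite matrix $J$. Then some map $S$ with
$|S(x)-S(x')|\le|x-x'|$ carries $\rho_1$ into $\rho_2$.

Set $\hbar=1$, use the coordinates $x=M^{1/2}u$, and remove the center of mass.
Then $H=-\frac12\nabla^2+U$ with $\Omega_-^2\le U''\le\Omega_+^2$, where
$\Omega_\pm$ are the frequency matrices of the two harmonic crystals. They are
positive definite \cite{note}. Let $U_\pm=\frac12x\cdot\Omega_\pm^2x$, with
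ground states $\Psi_\pm\propto e^{-x\cdot\Omega_\pm x/2}$. Let $\Psi$ be the
ground state of $H$, which is positive, $C^2$ and rapidly decaying.

We claim that $\Psi/\Psi_-$ is log-concave and $\Psi/\Psi_+$ is log-convex.
Compare $(e^{\delta\nabla^2/2}e^{-\delta U})^p\Psi_\pm$ with the Gaussian
obtained when $U$ is replaced by $U_\pm$. Their ratio $r$ starts from $1$. Each
potential step multiplies $r$ by $e^{-\delta(U-U_\pm)}$, which is log-concave
for the sign $-$ and log-convex for the sign $+$. Each kinetic step replaces
$r(x)$ by the average of $r(Ox+\xi)$, where $O$ is a fixed matrix and $\xi$ is a
Gaussian vector whose distribution does not depend on $x$. Such an average
preserves log-concavity by Pr\'ekopa's theorem, and log-convexity by H\"older's
inequality.

Now let $\delta\to0$ at fixed $p\delta$ (Trotter's formula), and then
$p\delta\to\infty$. The normalized functions converge in $L^2$, hence almost
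everywhere along subsequences, and the convexity properties pass to the limit.
This proves the claim, which states that $\rho=\Psi^2$ obeys
\begin{align}
2\Omega_-\le(-\ln\rho)''\le2\Omega_+ .
\end{align}
There are therefore contractions carrying $\Psi_-^2$ into $\rho$, and $\rho$
into $\Psi_+^2$.

Writing wave functions as $g\Psi$, the min--max principle reads
\begin{align}
E_i-E_0=\min_{\dim\mathcal G=i+1}\ \max_{g\in\mathcal G}\
\frac{\int|\nabla g|^2\rho}{2\int g^2\rho}.
\end{align}
If a contraction $S$ carries $\rho_1$ into $\rho_2$, the substitution
$g\mapsto g\circ S$ turns trial spaces for $\rho_2$ into trial spaces for
$\rho_1$. It preserves the denominator, and hence the dimension, and it does not
increase the numerator. Each level for $\rho_1$ is thus at most the
corresponding level for $\rho_2$. This proves the first part of \eqref{main2},
and with it $F_-\le F\le F_+$.

For the harmonic crystals, $F_\pm=-\int_0^T(T-T')C_\pm(T')\,dT'/T'$. The limit
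$\cN\to\infty$ may be taken inside the integral, because
$C_\pm\le\text{const}\times\cN T^3$ uniformly in $\cN$ \cite{note}. Equation
\eqref{main1} then gives $|F_\pm-F_0|\le Af|F_0|$, which completes the proof.

\section{Relaxed defects with no margin of stability}\label{appC}

\emph{Average softness.} Let $\cE(\eta)=\min_uU(u;\eta)$. The function
$\cE-\frac v2|\eta|^2$ is a minimum of concave functions, and so is concave. By
Alexandrov's theorem \cite{EG}, $\cE$ has a second-order Taylor expansion at
almost every $\eta$, with $\cE''\le v$.

Fix such an $\eta$ and a minimizer $u^*$. The vibrations about $u^*$ have
$V=W''(Pu^*-\eta)$ and $\Phi\ge0$. For all $u$, $x$ and real $s$ we have
$\cE(\eta-sx)\le U(u^*+su;\eta-sx)$, with equality at $s=0$. The first order in
$s$ gives $\nabla\cE=-\nabla W(Pu^*-\eta)$. The second order gives
\begin{align}
u\cdot\Phi_0u+(Pu+x)\cdot V(Pu+x)\ge x\cdot\cE''x .
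\end{align}
This takes the place of \eqref{H2}. Inserted in \eqref{var} and
\eqref{tmatrix}, it yields
\begin{align}
\tilde Y\le Y_0+XLX^T,\qquad L=(v-\cE'')\oplus\ell\ \ge0 .
\label{YL}
\end{align}
The matrix $L$ can be arbitrarily large, but $X$ does not depend on $\eta$.

We bound the average $\overline L$ by Gaussian integration by parts, as in the
Schwartz--Soffer inequality for random-field magnets \cite{Schwartz}. Let $K$ be
the Hessian of $\overline{\cE(\eta+x)}$ at $x=0$, so that
$K_{il}=\sigma^{-2}\,\overline{\eta_l\,\partial_i\cE}$. Fatou's lemma, applied
to the nonnegative second differences of $\frac v2|\eta|^2-\cE$, gives
\begin{align}
0\le\overline{v-\cE''}\le v-K .
\label{fatou}
\end{align}
Jumps of the minimum from one well to another are accounted for by this
inequality.

Since the variables $\eta_l/\sigma$ are orthonormal, Bessel's inequality gives
$\|K\|_2^2\le\sigma^{-2}\,\overline{|\nabla\cE|^2}$. From
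$0\le W(\xi-\nabla W/v)\le W(\xi)-|\nabla W|^2/2v$ we get
$|\nabla W|^2\le2vW$. Moreover, $W(Pu^*-\eta)\le\cE(\eta)\le W(-\eta)$, and
$\overline{W(-\eta)}\le m(w+v\sigma^2/2)$. Hence
$\|K\|_2^2\le m(v^2+2vw/\sigma^2)$, and \eqref{fatou} gives
\begin{align}
\|\overline L\|_2\le b\sqrt{f\cN},\qquad
b=\sqrt n\,\big(2v+\sqrt{2vw}/\sigma\big)+\ell\sqrt{3n_a},
\label{Lbar}
\end{align}
where $n_a$ is the number of atoms per cell. In this Appendix $\ell$ bounds only
the masses, so $\ell=0$ if $M=1$.

\emph{Counting of modes.} Let $\vartheta=\nu/\omega_D$. At most
$\cN\vartheta^3y^{-3/2}$ eigenvalues of $Y_0$ exceed $y$. Let $\Gamma$ be the
projector on the eigenvectors of $X^TX$ with eigenvalue above $s$, let
$\mathcal R(s)$ be its rank, and put $\Gamma'=1-\Gamma$. Equation \eqref{jensen}
with $\varphi(y)=\max(y-s/2,0)$ gives
\begin{gather}
\mathcal R(s)\le\frac2s\,f\cN\vartheta^3\int_{s/2}^\infty y^{-3/2}dy
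\le6f\cN\vartheta^3s^{-3/2},\label{rank}\\
\|\Gamma'X^TX\|_2^2\le\int_0^s2y\,\mathcal R(y)\,dy
\le24f\cN\vartheta^3s^{1/2}.\label{HS}
\end{gather}

Extend $\psi$ by $\psi=1$ for $y>1$. It is nondecreasing, lies in $[0,1]$ and
has slope at most $a$. Adding a positive matrix $\Delta$ to its argument
therefore raises $\Tr\psi$ by at most $a\Tr\Delta$. By interlacing, it also
raises it by at most the rank of $\Delta$.

In \eqref{YL} we use $L\le2\Gamma L\Gamma+2\Gamma'L\Gamma'$ and multiply by
$M^{1/2}$ on both sides. We estimate the $\Gamma$ term by its rank and the
$\Gamma'$ term by its trace. The remaining matrix $M^{1/2}Y_0M^{1/2}$ has the
spectrum of $Y_0^{1/2}MY_0^{1/2}\le Y_0+\ell Y_0^{1/2}\Pi Y_0^{1/2}$. Altogether,
\begin{align}
(C-C_0)/k_B\le a\ell f\Tr Y_0+\mathcal R(s)
+2a(1+\ell)\Tr(L\,\Gamma'X^TX).
\end{align}
The right side is affine in $L$. We average it, apply the Cauchy--Schwarz
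inequality, and use \eqref{Lbar}--\eqref{HS} with $b'=(1+\ell)b$:
\begin{align}
\frac{\overline C-C_0}{k_Bf\cN}\le a\ell\,\frac{\Tr Y_0}{\cN}
+6\vartheta^3s^{-3/2}+2\sqrt{24}\,ab'\vartheta^{3/2}s^{1/4}.
\end{align}
For $s=\vartheta^{6/7}b'^{-4/7}$, the last two terms add up to less than
$39(b'\vartheta^2)^{6/7}$. The first is of higher order, since
$\Tr Y_0\le\nu^2\sum_j\omega_j^{-2}\le3(3n_a)^{1/3}\cN\vartheta^2$. This proves
\eqref{main3}.

\emph{Optimality.} Take a lattice of springs with $M=1$, and let the defective
cells fill a cube. Let $\phi_\alpha$ be the orthonormal modes of this cube with
its boundary layer clamped, so that $B\phi_\alpha$ vanishes outside the
defective cells. Their frequencies obey
$\varpi_\alpha\le c_1(\alpha/m)^{1/3}$, as one sees from sinusoidal trial
displacements. The vectors $\hat e_\alpha=P\phi_\alpha/\varpi_\alpha$ are
orthonormal.

Fix $0<\epsilon<1$, and set
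\begin{align}
\xi_\alpha^2=\epsilon w\,(m/\alpha)^{1-\epsilon},\qquad
\kappa_\alpha=\sigma/\xi_\alpha,\qquad
W(\xi)=\sum_{\alpha:\ \kappa_\alpha\le1}W_\alpha(\hat e_\alpha\cdot\xi).
\end{align}
Here $W_\alpha(x)=\xi_\alpha^2-\frac12(1-\kappa_\alpha)x^2$ for
$|x|\le\xi_\alpha$. Outside this interval we let $W_\alpha''$ rise continuously
and quickly to $2$. The function then drops by little more than
$\xi_\alpha^2/4$ from a value of at least $\xi_\alpha^2/2$, and so stays
positive. Since $\sum_\alpha\xi_\alpha^2\le mw$, the conditions \eqref{H3} hold
with $v=2$.

Write $u=\sum_\alpha x_\alpha\phi_\alpha/\varpi_\alpha+u'$, with
$\phi_\alpha\cdot\Phi_0u'=0$, and put $\eta_\alpha=\hat e_\alpha\cdot\eta$. The
energy separates:
\begin{align}
U=\tfrac12u'\cdot\Phi_0u'
+\sum_\alpha\big[\tfrac12x_\alpha^2+W_\alpha(x_\alpha-\eta_\alpha)\big].
\end{align}
Each bracket is strictly convex. If $|\eta_\alpha|\le\sigma$, which has
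probability above $2/3$, its minimum lies at
$x_\alpha-\eta_\alpha=-\eta_\alpha/\kappa_\alpha$, where the curvature is
$\kappa_\alpha$. On the span of such $\phi_\alpha$ with $\alpha\le\alpha_0$,
\begin{align}
\frac{u\cdot\Phi u}{|u|^2}\le\max_{\alpha\le\alpha_0}
\kappa_\alpha\varpi_\alpha^2\le c_2\,(\alpha_0/m)^{(7-3\epsilon)/6}.
\end{align}
At low temperatures, choose $\alpha_0$ so that the right side equals $\nu^2$. By
the min--max principle, on average at least $2\alpha_0/3$ modes have
$\omega\le\nu$, and each contributes at least $k_B\psi(\frac12)$. Therefore
$\overline C\ge c_3k_Bf\cN\vartheta^{12/(7-3\epsilon)}$, with $c_3>0$
independent of $f$ and $T$. This exceeds $C_0$ below a temperature proportional
to $f^{(7-3\epsilon)/(9-9\epsilon)}$. Letting $\epsilon\to0$ shows that both
exponents are optimal.

\section{Cancellation of the linear term for moving defects}\label{appD}

Here we work within the continuum models of Refs.~\cite{CL,CLM1,CLM2} and, as
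those papers do, to second order in the field of a defect. The defect follows
the acoustic displacement $\mathbf r$ at its site. It acts on the normal
coordinates $q_{\mathbf k}$ of a branch through the energy
$-\sum_{\mathbf k}h_{\mathbf k}^*e^{i\mathbf k\cdot\mathbf r}q_{\mathbf k}$. For
a charge, $|h_{\mathbf k}|\propto1/k$ and the branch is optical. For a
dilatation center, $|h_{\mathbf k}|\propto k$ and the branch is acoustical.

We expand about equilibrium,
$q_{\mathbf k}=h_{\mathbf k}/\omega_{\mathbf k}^2+q'_{\mathbf k}$. The quadratic
part of the coupling is
\begin{align}
-i\sum_{\mathbf k}(\mathbf k\cdot\mathbf r)h_{\mathbf k}^*q'_{\mathbf k}
+\frac12\sum_{\mathbf k}(\mathbf k\cdot\mathbf r)^2
\frac{|h_{\mathbf k}|^2}{\omega_{\mathbf k}^2}.
\label{vertices}
\end{align}
The first term produces the Ohmic damping. The second is the restoring action of
the static distortion around the defect, analogous to the Caldeira--Leggett
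counterterm \cite{Weiss}. Let $\mathcal D_{il}(\nu_p)$ be the Green function of
$\mathbf r$ at the Matsubara frequencies $\nu_p=p\nu$. To order $h^2$ the free
energy changes by
\begin{align}
\delta F=\frac{k_BT}2\sum_p\sum_{il}\mathcal D_{il}(\nu_p)
\sum_{\mathbf k}k_ik_l|h_{\mathbf k}|^2
\left[\frac1{\omega_{\mathbf k}^2}
-\frac1{\omega_{\mathbf k}^2+\nu_p^2}\right].
\label{dF}
\end{align}
For an acoustical branch there is one more contraction. In it both lines carry
two powers of their wavevector, so it contributes only from order $T^4$.

In three dimensions,
$\mathcal D(\nu_p)=\mathcal D(0)-\text{const}\times|\nu_p|+\dots$. In a
Matsubara sum, a term $|\nu_p|$ gives $T^2$ and a term $|\nu_p|^3$ gives $T^4$.
The second term in the bracket of \eqref{dF}, taken alone, thus reproduces
Eq.~\eqref{Cop}. With both terms, however, the sum over $\mathbf k$ is
proportional to $\nu_p^2$ at small $\nu_p$. Its coefficient
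$\sum_{\mathbf k}k_ik_l|h_{\mathbf k}|^2/\omega_{\mathbf k}^4$ is finite for both
kinds of defect. The distortion merely adds to the mass of the defect, and the
thermal part of $\delta F$ starts at $T^4$.

Reference \cite{CL} keeps only the first vertex of \eqref{vertices}.
Reference \cite{CLM2} has both and notes that each gives a $T^2$ term. Equation
\eqref{dF} shows that these two terms are equal and opposite.

\begin{thebibliography}{99}
\bibitem{note} Applying \eqref{H2} to the pair $(\ell u,Pu)$ and using
$P^TP\le\Phi_0$ gives $\Phi\ge\Phi_0/(1+\ell)$. Since $M\le1+\ell$, the min--max
principle shows that the $j$th frequency is at least $\omega_j/(1+\ell)$.
\end{thebibliography}

\end{document}
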